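# Cascades of deactivations on multiplex two-dimensional lattices do not scale to ordinary percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the cascade of activations (CA) on a multiplex square lattice behaves like ordinary percolation, while the cascade of deactivations (CD) does not. We prove the second statement for large-scale connection probabilities. At no parameter values are those of CD, or of mutual percolation, asymptotic to those of critical ordinary percolation. We also prove that CA and CD cannot share a nondegenerate scaling limit. The results hold for any number $m\ge2$ of equivalent layers, with site dilution, and with any overlap of the layers short of complete. We do not determine critical exponents.

## I. Introduction

A power station needs a communication link, and the link needs power. Such systems are modeled by multiplex networks in which a node works only if every layer supplies it, and only working nodes pass supplies on [1,2]. On random networks, the resulting mutually connected component collapses abruptly [1].

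In two dimensions, our knowledge of mutual percolation (MP) comes from simulations. Son *et al.* found a continuous transition outside the class of ordinary percolation (OP) [3], a conclusion that Berezin *et al.* disputed [4]. Grassberger's larger simulations gave $\nu=1.200(7)$ and $\beta=0.163(2)$ [5], against the OP values $4/3$ and $5/36$. Hu *et al.* obtained compatible exponents and a critical wrapping probability of $0.5705(8)$, against $0.5210\ldots$ for OP [6]. We know of no proof that rules out a slow crossover to OP beyond the simulated sizes.

When resources come from source sites, the working nodes can be selected by either of two cascades, CA and CD [2]. Choi, Min and Goh simulated both on two-layer square lattices. They found OP exponents for CA and MP exponents for CD, and proposed more layers and partial coupling as further problems [7]. Their result for CA fits Grassberger's conjecture that critically pinned interfaces in isotropic planar media belong to the OP class [8].

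In this work we give a proof that CD and MP differ from OP. Following Ref. [9], we describe a scaling limit by the probabilities that macroscopic regions are connected. In OP and CA, reaching a target does not depend on what lies inside the target. This is an elementary relative of the locality of percolation interfaces [10]. We show that CD and MP violate it at macroscopic distances whenever their connection probabilities are nondegenerate.

The proof uses Harris's inequality [11] and adapts two ideas of Kesten. One is to produce many near-contacts from concentric annuli [12]. The other is to glue increasing and decreasing events in separate regions [13].

## II. Model

Take a square lattice of spacing $1/L$ with $m\ge2$ layers. Each site is *intact* with probability $\sigma$. Each bond is shared by all layers with probability $q$, and has a private copy in each layer with probability $p$. A bond is occupied in a layer if it is shared or has a private copy there. All these variables are independent, and
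$$0<\sigma\le1,\qquad 0\le q<1,\qquad 0<p<1. \tag{1}$$
Reference [7] treats $m=2$, $q=0$, $\sigma=1$. References [3–5] include $\sigma<1$.

A set $W$ of sites is *viable for sources $S$* if all sites of $W\setminus S$ are intact and, in every layer, each site of $W$ is joined to $S$ by an occupied path inside $W$. We call these paths supply paths. A set is *mutual* if its sites are intact and it is connected in every layer using only its own sites.

In a finite domain $\Omega$, each process produces a set $X_\Omega(S)$ containing $S\cap\Omega$.

- **CD:** the largest subset of $\Omega$ that is viable for $S$. We always denote this set by $V_\Omega(S)$.
- **MP:** the sources together with all mutual subsets of $\Omega$ that meet $S$. This set is viable for $S$.
- **CA:** the set grown from the sources by activating an intact site of $\Omega$ once it has, in every layer, an occupied bond to an active site.
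- **OP:** the sites joined to $S$ within $\Omega$ in single-layer bond percolation at density $1/2$.

A *shape* is built from finitely many closed axis-parallel rectangles with dyadic corners, by unions and differences. We identify it with its lattice sites. The size $L$ and all margins $\eta$ are powers of two. Distances are in the maximum norm, $T^\eta$ is the closed $\eta$-neighborhood of $T$, and $\Lambda_r=[-r,r]^2$.

For shapes $S,T$ at positive distance, let $\mathcal R(\Omega;S,T)$ be the event that $X_\Omega(S)$ meets $T$, and let $\pi_L(\Omega;S,T)$ be its probability. A process is **nondegenerate** if
$$\liminf_{L\to\infty}\pi_L\big([0,\rho]\times[0,1];\,[0,1]^2,\,[\rho-1,\rho]\times[0,1]\big)>0 \tag{2}$$
for every dyadic $\rho\ge3$, and
$$\limsup_{L\to\infty}\pi_L(\Lambda_3;\Lambda_3\setminus\Lambda_2,\Lambda_1)<1. \tag{3}$$
Thus long bars are sometimes crossed, and annuli are sometimes not.

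For $S$ at positive distance from $T^\eta$, put
$$\delta_L=\pi_L(\Omega;S,T^\eta)-\pi_L(\Omega\setminus T;S,T^\eta). \tag{4}$$
The two events are nested, and deleting $T$ has no effect unless $X_\Omega(S)$ meets $T$. Hence $\delta_L$ is the probability that the supplied set meets $T$ but retreats by more than $\eta$ when $T$ is deleted. A process is **local** if $\delta_L\to0$ for every such $\Omega,S,T,\eta$.

## III. Results

**Theorem.** *For every $m\ge2$ and all parameters (1), neither CD nor MP is both nondegenerate and local.*

**Corollary.** *Fix $m\ge2$ and any parameters (1).*

*(i) There are shapes for which $\pi_L^{\rm CD}-\pi_L^{\rm OP}$ does not tend to zero. The same holds for MP in place of CD.*

*(ii) Give CA any parameters of its own. If CD or CA is nondegenerate, there are shapes for which $\pi_L^{\rm CD}-\pi_L^{\rm CA}$ does not tend to zero.*

*Proof of the corollary.* In OP and CA, grow the supplied set one site at a time. The first site added in $T^\eta$ uses only sites outside $T^\eta$, and it lies outside $T$ when $1/L<\eta$. Thus $\delta_L=0$ exactly.

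By the Russo–Seymour–Welsh theorem, open and dual crossings of a rectangle of fixed aspect ratio have probability bounded below in OP, uniformly in the size [14]. With Harris's inequality this gives (2) and (3) for OP. If all the differences in (i) or (ii) tended to zero, CD or MP would therefore be nondegenerate and local. ∎

The theorem is proved by following a *defect*: a region that transmits one resource but blocks another. Defects have positive probability at every finite size. Locality forces this probability to zero, because complementary defects in parallel would supply a target that none of them supplies alone. Yet locality and nondegeneracy also provide many places where a small defect creates a large one, so the probability must grow with the size.

From now on $X$ is CD or MP, and **we assume that it is nondegenerate and local**. All estimates are for large $L$ with the shapes fixed. The letter $c$ denotes positive constants independent of $L$.

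### A. Rings and insulation

An event is *determined in* a region if it depends only on the variables of the sites in that region and of the bonds between them. We use Harris's inequality in the following form. Suppose that $\mathcal F$ is increasing and depends on a given set of variables, and that $\mathcal G$ is increasing in those variables when the others are fixed. Conditioning on the others gives
$$\mathbb P(\mathcal F\cap\mathcal G)\ge\mathbb P(\mathcal F)\,\mathbb P(\mathcal G). \tag{5}$$
The same holds with "decreasing" in both places.

A union of viable sets is viable for the union of their sources. Adding to a viable or mutual set a mutual set that meets it preserves that property.

A *ring* around a rectangle $Q$ with margin $\eta$ is a mutual set $P\subset Q^\eta\setminus Q$ that meets every lattice path from $Q$ to the complement of $Q^\eta$. It *encloses* the sites that can be joined to $Q$ by a lattice path avoiding $P$. Stopping supply paths at their first site in $P$ gives two *shielding* rules.

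- If $W$ is viable for $S\cup Q$, discarding its enclosed sites and adding $P$ gives a set viable for $S\cup P$. If $S$ is empty, this set is mutual.
- If $W$ is viable for sources outside $Q^\eta$, its enclosed sites together with $P$ form a mutual set.

**Lemma 1.** *A ring around $Q$ with margin $\eta$ exists with probability at least $c$.*

*Proof.* An MP crossing implies a CD crossing, so (2) holds for CD in either case. Let $w=\eta/8$. Surround $Q$ by a frame of four bars of width $w$ that overlap in corner squares. Prolong each bar by one square at both ends, and orient the bars cyclically. Require that in bar $i$ the viable set $W_i$ of the first end square reaches the last end square.

Choose a path $\gamma_i\subset W_i$ that crosses the final corner square in the direction of bar $i$. Let $W'_{i+1}$ consist of the sites of $W_{i+1}$ that cannot be joined to its source, within bar $i+1$, by a lattice path avoiding $\gamma_i$. Then $\gamma_{i+1}\subset W'_{i+1}$. Every site of $W'_{i+1}$ is intact and is joined to $\gamma_i$ inside $W'_{i+1}$ in every layer.

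In each layer, therefore, every component of $\bigcup_iW_i'$ contains a walk that visits $\gamma_i,\gamma_{i-1},\ldots$ indefinitely. This walk traverses each bar between its corner squares and contains a closed walk winding around $Q$.

Use two such frames, whose inner boundaries have horizontal and vertical distances $(4w,w)$ and $(w,4w)$ from $Q$. The top bar of the first crosses the left bar of the second. In each layer, every component from one frame then meets every component from the other, so the union is a ring. The eight required crossings have joint probability at least $c$, by (2) and (5). ∎

**Lemma 2.** *For every shape $Q$ and margin $\eta$, there is a decreasing event, determined in $Q^\eta$ and of probability at least $c$, on which no set viable for sources outside $Q^\eta$ meets $Q$.*

We call this event the *insulation* of $Q$.

*Proof.* Let $\mathcal F$ be the event that $V_{\Lambda_5}(\Lambda_5\setminus\Lambda_4)$ meets $\Lambda_1$, and let $\mathcal G$ be the event in (3). For CD, stopping supply paths gives $\mathcal F\subset\mathcal G$.

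For MP, intersect $\mathcal F\setminus\mathcal G$ with the existence of a ring around $\Lambda_3$ with margin 1. By (5), the intersection has probability at least $c\,\mathbb P(\mathcal F\setminus\mathcal G)$. On it, shielding gives a mutual subset of $\Lambda_4$ joining $\Lambda_1$ to $T=\Lambda_4\setminus\Lambda_3$. No mutual subset of $\Lambda_3$ joins $\Lambda_1$ to $T^{1/2}$. Locality thus gives $\mathbb P(\mathcal F\setminus\mathcal G)\to0$.

In both cases $\mathbb P(\mathcal F^c)\ge c$. Cover $Q$ by finitely many squares of radius $\eta/8$ that meet it. Impose a rescaled copy of $\mathcal F^c$ on each, and apply (5). ∎

The constants in both lemmas are unchanged when $Q$ and $\eta$ are dilated together by a power of two, since this only changes $L$.

### B. Transmission of a single resource

Let $\mathcal T_i(\Omega;S,T)$ be the event that $V_\Omega(S\cup T)$ contains a layer-$i$ path from $S$ to $T$. It is increasing. It does not depend on the variables of source sites, or of bonds lying within $S$ or within $T$.

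In a rectangle $\Omega$, a *terminal* is a set $T=T_a\cup T_b$. Here $T_a$ is a slab of full height at the left or right end of $\Omega$, and $T_b$ is either empty or a rectangle with $T_b^1\subset\Omega\setminus T_a^1$. The terminal is *linked* if $T_b$ is empty or $V_\Omega(T_a)$ meets $T_b$.

**Lemma 3.** *Let $T$ be a terminal, and let $S\subset\Omega$ satisfy $S^1\cap T^1=\emptyset$. For each layer $i$, the following event has probability $o(1)$.*

*(a) For CD: $T$ is linked, $\mathcal T_i(\Omega;S,T)$ holds, and $\mathcal R(\Omega;S,T^1)$ fails.*

*(b) For MP, with $S$ a terminal at the opposite end: both terminals are linked, $\mathcal T_i(\Omega;S,T)$ holds, and $\mathcal R(\Omega;S^1,T^1)$ fails.*

*Proof.* (a) Enlarge the event to $\mathcal E_i$ by requiring only that $\mathcal R(\Omega\setminus T^{1/2};S,T^1)$ fails. By the symmetry of the layers, $a=\mathbb P(\mathcal E_i)$ does not depend on $i$.

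Stack $m$ translates of $\Omega$ vertically, with gaps of height 4. Let $Q$ be the smallest rectangle containing all copies of $T_a$. Let $\tilde T$ be the union of $Q^{1/2}$ and the copies of $T_b^{1/2}$. Let $\tilde S$ be the union of the copies of $S$, and $\tilde\Omega$ the union of $\tilde T$ and the copies of $\Omega$.

Require $\mathcal E_i$ in copy $i$, for each $i$. Require also rings with margin $1/2$ around $Q$ and around each copy of $T_b$. The copies are independent, and each $\mathcal E_i$ is increasing in the variables inside $\tilde T$. By (5), these requirements have probability at least $ca^m$.

Because the terminals are linked, shielding joins all the rings into one mutual set $P$. Shield $V_\Omega(S\cup T)$ in each copy and take the union with $P$. The result is viable for $\tilde S\cup P$. Copy $i$ joins $P$ to $\tilde S$ in layer $i$, so the result is viable for $\tilde S$ alone.

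Thus $V_{\tilde\Omega}(\tilde S)$ meets $\tilde T$. When $\tilde T$ is deleted, the copies are disconnected from one another and none reaches $\tilde T^{1/2}$. Locality gives $ca^m\le\delta_L\to0$.

(b) Make the same construction at both ends. In $\mathcal E_i$, delete both $S^{1/2}$ and $T^{1/2}$. Define $\tilde S$ in the same way as $\tilde T$, and add it to $\tilde\Omega$. The rings now give two mutual sets, one for each end. Copy $i$ joins them in layer $i$, so their union with the shielded viable sets is mutual.

Hence, with probability at least $ca^m$, the event $\mathcal R(\tilde\Omega;\tilde S^{1/2},\tilde T^{1/2})$ holds but fails once $\tilde S$ and $\tilde T$ are deleted. For MP the event $\mathcal R$ is symmetric in source and target. Two applications of locality give $a\to0$. ∎

### C. Defects

Define a horizontal bar, its ends, and the two flanks of $\Lambda_8$ by
$$H=[-8,8]\times[-4,4],\qquad E_+=[7,8]\times[-4,4],\qquad F_+=[4,8]\times[-8,8],$$
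with $E_-=-E_+$ and $F_-=-F_+$. A *defect* is the event
$$\mathcal D=\mathcal T_2(H;E_-,E_+)\setminus\mathcal T_1(\Lambda_8;F_-,F_+).$$
Its probability $d_L$ satisfies
$$d_L>0,\qquad d_L\to0. \tag{6}$$

For positivity, make all sites of $\Lambda_8$ intact. Occupy the horizontal axis in all layers, except for one bond at the origin that is occupied in layer 2 only. Leave every other bond empty.

For the limit, apply Lemma 3 in $H$. Up to probability $o(1)$, the event $\mathcal T_2(H;E_-,E_+)$ implies $\mathcal R(H;E_-^1,E_+^1)$, which in turn implies $\mathcal T_1(\Lambda_8;F_-,F_+)$.

We will contradict (6) by finding a power of two $\lambda\ge2^{10}$ such that
$$d_{\lambda L}\ge2d_L\quad\text{for all large }L. \tag{7}$$
Let $\mathcal D^\lambda$ be the defect event with all shapes dilated by $\lambda$, so that $\mathbb P(\mathcal D^\lambda)=d_{\lambda L}$.

**From here on, the constants $c$ do not depend on $\lambda$.** Up to dilations and lattice symmetries, the crossings, rings and insulations that enter them belong to a fixed finite list. The $o(1)$ terms may depend on $\lambda$.

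### D. From a small defect to a large one

Consider pairs of integer points $y,z$ at distance 99 or 100, with $y\in\lambda\Lambda_3$. By a translation and a lattice symmetry, choose local coordinates in which
$$z=-y=(t,h),\qquad 49<t\le50,\qquad |h|\le t.$$
Shapes written with a factor $\lambda$ refer to the original coordinates. The shapes $H,E_\pm,F_\pm,\Lambda_8,\Lambda_{10}$ without this factor now refer to the local ones. Let $\mathcal D_{yz}$ be the defect in local coordinates, and define:

- $b_-=\{y\}^1$ and $b_+=\{z\}^1$;
- $Q_\pm$, the smallest rectangle containing $b_\pm\cup E_\pm$;
- $G_\pm$, the smallest rectangle containing $Q_\pm^1\cup F_\pm$;
- $\Sigma=(-4,4)\times[-8,8]$, the part of $\Lambda_8$ between its flanks.

In local coordinates, $Q_\pm^1\subset\{\pm x_1\ge6\}$ and $G_\pm\subset\{\pm x_1\ge4\}$. Moreover,
$$G_-\subset\{y\}^{58},\qquad G_+\subset\{z\}^{58},\qquad \Lambda_{10}\subset\{y\}^{60}\cap\{z\}^{60}. \tag{8}$$
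All these sets lie in $\lambda\Lambda_{13/4}$. The sets
$$S=\lambda F_-\cup G_-,\qquad T=\lambda F_+\cup G_+$$
are terminals of $\lambda\Lambda_8$. Define the *outer event* $\mathcal O_{yz}$ by two conditions:

**(O1)** $V_{\lambda H\setminus\Lambda_{10}}(\lambda E_\pm)$ meets $b_\pm$, for both signs.

**(O2)** $\mathcal T_1(\lambda\Lambda_8\setminus\Sigma;S,T)$ fails.

**Lemma 4.** $\ \mathbb P(\mathcal D^\lambda\cap\mathcal D_{yz})\ge c\,\mathbb P(\mathcal O_{yz})\,d_L$.

*Proof.* Since $\Lambda_8\subset G_-\cup\Sigma\cup G_+$, the outer event does not depend on the variables in $\Lambda_8$. It is therefore independent of $\mathcal D_{yz}$.

Require in addition rings $P_\pm$ around $Q_\pm$, and insulation of $[-4,4]\times[7,8]$ and $[-4,4]\times[-8,-7]$, all with margin 1. The ring regions and the insulation regions are disjoint.

The two conditions that forbid layer-1 transmission do not depend on the ring regions, whose sites are sources or lie outside the relevant domain. The increasing conditions, (O1) and layer-2 transmission, do not depend on the insulation regions, which lie in $\Lambda_{10}\setminus H$. Two applications of (5) show that all the requirements hold with probability at least $c\,\mathbb P(\mathcal O_{yz})d_L$. We check that they imply $\mathcal D^\lambda$.

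*Layer 2 is transmitted.* The viable sets in (O1) meet $P_-$ and $P_+$, respectively, and so supply them. Shield $V_H(E_-\cup E_+)$ by these rings. Its layer-2 crossing retains a subpath from $P_-$ to $P_+$. The union of these sets lies in $\lambda H$, is viable for $\lambda E_-\cup\lambda E_+$, and joins the two ends in layer 2.

*Layer 1 is blocked.* Let $W=V_{\lambda\Lambda_8}(\lambda F_-\cup\lambda F_+)$. By insulation, every neighbor of a site of $W\cap\Sigma$ lies in $\Sigma\cup F_-\cup F_+$. Stopping supply paths shows that $(W\cap\Sigma)\cup F_-\cup F_+$ is viable for $F_-\cup F_+$. Likewise, $(W\setminus\Sigma)\cup S\cup T$ is viable for $S\cup T$.

Suppose that $W$ contains a layer-1 path from $S$ to $T$, and take a shortest one. Either its interior lies in $\Sigma$ or it avoids $\Sigma$. The first case contradicts $\mathcal D_{yz}$, and the second contradicts (O2). ∎

### E. There are many places for a defect

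**Lemma 5.** *For every $M\ge1$, there is a $\lambda$ such that $\sum_{y,z}\mathbb P(\mathcal O_{yz})\ge cM-o(1)$, with $c$ independent of $M$.*

*Proof.* **Step 1: a cluster from the right.** Let $S_0=\lambda([7,8]\times[0,1])$ and $C=X_{\lambda\Lambda_8}(S_0)$. The *trace* of $C$ is the set of integer points within distance 1 of it. Call a set $U$ of integer points *admissible* if $U^1$ is connected, contains $S_0$, meets $\{x_1\le0\}$, and lies in $\lambda([-2,9]\times[-2,2])$. There are finitely many such sets. If $\mathcal C_U$ is the event that $C$ has trace $U$, then
$$\sum_{U\text{ admissible}}\mathbb P(\mathcal C_U)\ge c. \tag{9}$$
Indeed, require a crossing of $B=\lambda([-1,8]\times[0,1])$ from $S_0$, as in (2). Independently, insulate $B^{3\lambda/4}\setminus B^{\lambda/2}$ with margin $\lambda/4$. Then $C\subset B^{\lambda/2}$, and its trace is admissible.

**Step 2: many approaches from the left.** Fix an admissible $U$, without conditioning on $\mathcal C_U$. Put
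$$\Omega_U=\lambda([-8,3]\times[-4,4])\setminus U^{99},\qquad W=X_{\Omega_U}(\lambda E_-).$$
Let $Y$ be the set of integer points $y$ with $y_1\le3\lambda$ whose distance from $U$ is 99 or 100. Let $\mathcal A_y$ be the event that $W$ meets $\{y\}^1$, and let $N_U$ count the $y\in Y$ for which it holds. We claim that, for suitable $\lambda$,
$$\mathbb E N_U\ge cM-o(1). \tag{10}$$

We use the following consequence of locality, for shapes $K\subset\lambda([-4,3]\times[-4,4])$.

> (∗) Up to probability $o(1)$, if $X_{\Omega_U\cup K}(\lambda E_-)$ meets $K\cap U^{99}$, then $\mathcal A_y$ holds for some $y\in Y$ within distance 2 of $K$.

To see this, delete $K\cap U^{99}$ and use (4) with $\eta=1$. The set $W$ then has a site within distance 1 of $K$ whose distance from $U$ lies in $(99,100]$. A nearest integer point to that site serves as $y$.

First take $K=\lambda([-4,2]\times[-4,4])$. Require a crossing of $\lambda([-8,1]\times[0,1])$ from the left, and a ring around $\lambda([-3,1]\times[-3,3])$ with margin $\lambda$. The ring meets both the crossing and $U^1$. With $Y_0=\{y\in Y:y_1\le2\lambda+2\}$, statement (∗) gives
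$$\mathbb P\Big(\bigcup_{y\in Y_0}\mathcal A_y\Big)\ge c-o(1). \tag{11}$$

Next fix $y\in Y_0$. For $j=1,\ldots,J$, let $r_j=4^{j+3}$ and $K_j=\{y\}^{2r_j}\setminus\{y\}^{r_j}$. Let $n_y$ count the annuli $K_j$ that contain a ring around $\{y\}^{r_j}$. These events are independent, and each has probability at least $c$. Choose $J$ so large that $\mathbb P(n_y\le M)\le1/M$, and then choose $\lambda\ge4r_J$.

Each such ring meets $U^1$, which is connected, comes within 100 of $y$, and contains $S_0$. On $\mathcal A_y$ the ring also meets $W$, so it belongs to $X_{\Omega_U\cup K_j}(\lambda E_-)$. The annuli are far apart, so (∗) gives a different point of $Y$ for each ring. Thus $N_U\ge n_y$ on $\mathcal A_y$, up to probability $o(1)$. Since $\mathcal A_y$ is increasing and $\{n_y\le M\}$ is decreasing, Harris's inequality gives
$$\mathbb P(\mathcal A_y,\ N_U\le M)\le\mathbb P(\mathcal A_y)/M+o(1).$$
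Together with (11) and Markov's inequality, this yields
$$c-o(1)\le\mathbb P(N_U>M)+\sum_{y\in Y_0}\mathbb P(\mathcal A_y,\ N_U\le M)\le\frac{2\,\mathbb EN_U}{M}+o(1),$$
which proves (10).

**Step 3: the two sides are nearly independent.** Let $\mathcal C'_U$ be the event that $X_{\lambda\Lambda_8\cap U^2}(S_0)$ has trace $U$. It contains $\mathcal C_U$ and is independent of $\mathcal A_y$.

On $\mathcal C'_U\setminus\mathcal C_U$, the set $C$ meets $\lambda\Lambda_8\setminus U^2$ but retreats into $U^1$ when that region is deleted. By locality with $\eta=1/2$, this has probability $o(1)$. Hence
$$\mathbb P(\mathcal C_U\cap\mathcal A_y)\ge\mathbb P(\mathcal C_U)\,\mathbb P(\mathcal A_y)-o(1). \tag{12}$$

**Step 4: blocking all other routes.** For $y\in Y$, fix a nearest point $z\in U$ and use the notation of Sec. III D. We show that
$$\mathbb P(\mathcal C_U\cap\mathcal O_{yz})\ge c\,\mathbb P(\mathcal C_U\cap\mathcal A_y)-o(1). \tag{13}$$

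On $\mathcal C_U\cap\mathcal A_y$, the set $C$ meets $b_+$ and has distance at least 98 from $y$. The set $W$ meets $b_-$ and has distance more than 99 from $z$. By (8), condition (O1) holds, both terminals $S$ and $T$ are linked, and $C$ misses $S^1$. It remains to obtain (O2).

Consider the insulation of $G_+^1$ with margin 1, and that of $\lambda([15/4,8]\times[-8,8])$ with margin $\lambda/4$. The insulated shapes cover $T^1\cap\lambda\Lambda_8$. The regions determining these events avoid both $\Omega_U$ and $S^1$.

For a possible value $C_0$ of $C$, let $\mathcal I(C_0)$ be the event that both insulations hold after all variables inside $C_0$ are set to zero. It is decreasing, does not depend on those variables, and has probability at least $c$. On it, a subset of $\lambda\Lambda_8\setminus C_0$ that is viable for $S^1$ cannot meet $T^1$.

The event $\{C=C_0\}$ is decreasing in every variable not inside $C_0$, because lowering such a variable neither destroys $C_0$ nor enlarges $C$. The event $\mathcal A_y$ does not depend on the insulation regions. Applying (5) for each $C_0$ with trace $U$ and summing gives
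$$\mathbb P\big(\mathcal C_U\cap\mathcal A_y\cap\mathcal I(C)\big)\ge c\,\mathbb P(\mathcal C_U\cap\mathcal A_y).$$
Work on the event on the left, in the domain $\lambda\Lambda_8$, discarding events of probability $o(1)$.

- *For CD,* apply Lemma 3(a) with source $S_0$ and terminal $S$. Since $C$ misses $S^1$, there is no layer-1 transmission between $S_0$ and $S$. Hence $V_{\lambda\Lambda_8}(S)$ is disjoint from $C$, as a common site would have layer-1 paths to both. By $\mathcal I(C)$, this set misses $T^1$. Lemma 3(a), now with source $S$ and terminal $T$, excludes $\mathcal T_1(\lambda\Lambda_8;S,T)$.
- *For MP,* a mutual set meeting $S^1$ is disjoint from $C$, since otherwise it would be contained in $C$. By $\mathcal I(C)$, it misses $T^1$. Lemma 3(b) excludes $\mathcal T_1(\lambda\Lambda_8;S,T)$.

Deleting $\Sigma$ cannot create a transmission, so (O2) holds. This proves (13).

The events $\mathcal C_U$ are disjoint. Summing (13) over $U$ and $y$, and using (12), (10) and (9), gives
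$$\sum_{y,z}\mathbb P(\mathcal O_{yz})\ge c\sum_U\mathbb P(\mathcal C_U)\,\mathbb EN_U-o(1)\ge cM-o(1).\qquad∎$$

### F. Proof of the theorem

Sort the pairs $(y,z)$ into classes by the vector $z-y$ and by $y$ modulo 32. The number of classes is bounded independently of $\lambda$. By Lemma 5, for each large $L$ some class has $\sum\mathbb P(\mathcal O_{yz})\ge cM-o(1)$.

Within a class the local squares $\Lambda_8$ are disjoint, so the events $\mathcal D_{yz}$ are independent. Let $k$ be the total number of pairs, which depends only on $\lambda$. Bonferroni's inequality and Lemma 4 give
$$d_{\lambda L}\ge\sum_{\text{class}}\mathbb P(\mathcal D^\lambda\cap\mathcal D_{yz})-k^2d_L^2\ge\big(cM-o(1)-k^2d_L\big)\,d_L .$$
Choose $M$ with $cM\ge3$, and then $\lambda$ as in Lemma 5. Since $d_L\to0$, we obtain (7). Iterating (7) from one large $L$ gives $d_{\lambda^jL}\ge2^jd_L$ for all $j$. As $d_L>0$, this is impossible for probabilities. ∎

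## IV. Discussion

We have shown that no choice of parameters gives CD or MP the connection probabilities of critical OP at large scales. This conclusion assumes neither a continuous transition nor the existence of a scaling limit. For these observables, it decides the question debated in Refs. [3–5] in favor of Son *et al.* and Grassberger.

The proof also identifies a mechanism that separates the two cascades of Ref. [7]. Under CD, a large cluster can receive different resources along different routes and support those routes in return. Under CA, each route must be active before the cluster is reached. Whenever CD is nondegenerate, this feedback survives at arbitrarily large scales.

The theorem covers any number of layers and any partial overlap. At $p=0$, $\sigma=1$ and $q=1/2$, the layers coincide and CD is exactly critical OP. For any $p>0$, however small, no adjustment of $q$ restores that limit. The symmetry between layers enters only in Lemma 3, but it cannot simply be dropped: if one of two layers is fully occupied, CD is ordinary percolation in the other.

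Our results do not show that the exponents of CD differ from those of OP, and they do not single out the shapes for which $\delta_L$ fails to vanish. The continuity of the CD transition and the membership of CA in the OP class still rest on simulations, and we have not proved that either cascade is nondegenerate at its threshold. Because $\delta_L$ is exactly zero for CA and OP, measuring it offers a comparison of the processes that requires no fitted exponents.

## References

[1] S. V. Buldyrev, R. Parshani, G. Paul, H. E. Stanley, and S. Havlin, Nature **464**, 1025 (2010).

[2] B. Min and K.-I. Goh, Phys. Rev. E **89**, 040802(R) (2014).

[3] S.-W. Son, P. Grassberger, and M. Paczuski, Phys. Rev. Lett. **107**, 195702 (2011); **111**, 189602 (2013).

[4] Y. Berezin, A. Bashan, and S. Havlin, Phys. Rev. Lett. **111**, 189601 (2013).

[5] P. Grassberger, Phys. Rev. E **91**, 062806 (2015).

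[6] M. Hu, Y. Sun, D. Wang, J.-P. Lv, and Y. Deng, Phys. Rev. E **102**, 052121 (2020).

[7] J. Choi, B. Min, and K.-I. Goh, *Critical behaviors of cascading dynamics on multiplex two-dimensional lattices*, arXiv:2302.02576.

[8] P. Grassberger, *Universality of critically pinned interfaces in 2-dimensional isotropic random media*, arXiv:1711.02904.

[9] R. Langlands, P. Pouliot, and Y. Saint-Aubin, Bull. Amer. Math. Soc. **30**, 1 (1994).

[10] G. F. Lawler, O. Schramm, and W. Werner, Acta Math. **187**, 237 (2001).

[11] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[12] H. Kesten, Commun. Math. Phys. **74**, 41 (1980).

[13] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[14] L. Russo, Z. Wahrsch. Verw. Gebiete **43**, 39 (1978); P. D. Seymour and D. J. A. Welsh, Ann. Discrete Math. **3**, 227 (1978).
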